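\documentclass[11pt, a4paper, twoside, leqno]{amsart}
\usepackage[centering, totalwidth = 390pt, totalheight = 600pt]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\Alg}{\cat{Alg}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathcal C}
\newcommand{\mP}{\mathsf P}
\newcommand{\mR}{\mathsf R}
\newcommand{\mS}{\mathsf S}
\newcommand{\mT}{\mathsf T}
\newcommand{\mV}{\mathsf V}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Mal'cev conditions, linearity and Cauchy-completion}
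\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The category of algebras of a finitary monad on $\Set$ determines
  the associated Lawvere theory only up to Cauchy-completion. We ask
  which Mal'cev conditions survive this loss of information. It is
  classical that the linear ones do. We prove the converse for every
  strong and every idempotent Mal'cev condition: such a condition is
  invariant under categorical equivalence of varieties if and only if
  it is equivalent to a linear one. For strong conditions, this
  settles the question of Jacqmin and Janelidze of when a Mal'cev
  condition can be expressed by an exactness property. Both cases
  follow from a characterisation of the linear conditions among all
  Mal'cev conditions, which we deduce from an interpolation theorem
  with a sharp bound. On restricting to finite algebras, we find that
  the idempotent case has an analogue and the strong case does not.
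\end{abstract}

\maketitle

\section{Introduction}
Varieties of algebras are classified by the derived operations that
they possess. Thus congruences permute throughout a variety just when
it has a ternary term $p$ with
\begin{equation}\label{eq:malcev}
  p(x,y,y) = x = p(y,y,x)\rlap{ .}
\end{equation}
A demand of this kind, for finitely many terms obeying finitely many
identities, is a \emph{strong Mal'cev condition}. A general
\emph{Mal'cev condition} is the disjunction of a sequence of
successively weaker strong ones~\cite{Taylor1973, GarciaTaylor}. It is
\emph{idempotent} if it forces $t(x,\dots,x) = x$ for each of its
terms, as do the conditions for congruence modularity and
distributivity; and it is \emph{linear} if, as in~\eqref{eq:malcev},
no operation symbol is nested inside another.

Much of categorical algebra comes from restating such conditions as
properties of the category of algebras. The
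condition~\eqref{eq:malcev} leads in this way to Mal'cev
categories~\cite{CLP}. More generally, Davey and
Werner~\cite{DaveyWerner} showed that every linear condition is
\emph{categorical}, meaning that it passes from a variety to any
variety equivalent to it as a category; and the strong linear
conditions can be translated systematically into exactness
properties~\cite{Janelidze, JJlinear}. Jacqmin and
Janelidze~\cite[Section~6.4]{JJstability} ask whether a given Mal'cev
condition can be expressed by an exactness property. There is a real
obstruction here: Stewart~\cite{Stewart}, who also records a general
criterion for invariance, has recently shown that the existence of
group operations is not categorical.

The source of the obstruction is Cauchy-completion.
Garner~\cite{Garner} views a finitary monad as a one-object category
enriched in finitary endofunctors of $\Set$, and obtains its Lawvere
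theory by adjoining certain absolute colimits, the finite powers. This
leaves the algebras unchanged, and so does splitting idempotents.
Nothing further is lost: two theories have equivalent categories of
algebras exactly when their Lawvere theories have equivalent
Cauchy-completions~\cite{Dukarm, McKenzie, ASS}. The problem is
therefore to say which identities can still be recognised once the
generating object has been forgotten.

We will show that, for strong conditions and for idempotent
conditions, the answer is
\begin{equation}\label{eq:main}
  \text{categorical} \quad \Longleftrightarrow \quad
  \text{equivalent to a linear condition.}
\end{equation}
The linear identities of a monad are those visible in its underlying
pointed endofunctor. So~\eqref{eq:main} says that a strong or
idempotent condition which is invariant under Cauchy-completion makes
no use of the monad multiplication. In one direction, this reduces
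non-invariance results such as Stewart's to the inspection of a
three-element algebra. In the other, it shows that any strong or
idempotent condition describing a property of congruence lattices, of
subalgebra lattices, or of any other categorical invariant, has a
linear form.

Some hypothesis is needed in~\eqref{eq:main}, since protomodularity is
categorical but not linear, and we can say exactly which. Define the
\emph{defect} of a theory to be the number of equations $u(x) = x$
needed to assert that $\{x\}$ is a subalgebra. Idempotent theories have
defect $0$, and finitely presented ones have finite defect. Our main
result, Theorem~\ref{thm:general}, is that \emph{an arbitrary Mal'cev
condition is equivalent to a linear one if and only if it is
categorical and can be presented with bounded defect}.

The proof has three steps. Let $\mS$ be a theory and $n \ge 1$.
\begin{enumerate}
\item We form the generic $\mS$-algebra $Y$ equipped with a retract
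  $X$ such that $Y$ is in turn a retract of $X^n$. The theories of $X$
  and of $Y$ have equivalent categories of algebras.
\item Suppose that, in some model of this structure, an element $o$ of
  $X$ is such that $(o, \dots, o) \in X^n$ does not come from $Y$. We
  show that the operations of $X$ which fix $o$ can be interpreted
  using only the linear identities of $\mS$.
\item We show that fewer than $n$ unary operations of $X$ always have,
  in a suitable model, a common fixed point of this kind.
\end{enumerate}
The first two steps occupy Section~\ref{sec:generic} and the third
Section~\ref{sec:fixed}. Together they give an interpolation theorem:
any theory of defect less than $n$ which acts on $X$ is a consequence
of the linear identities of $\mS$. There is a precedent for this in
ring theory, where the universal $n$th matrix root of an algebra is an
$(n-1)$-fir, so that its relations with fewer than $n$ terms are
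trivial (see~\cite{Bergman}); but we make no use of that theory.

In the last two sections we show that the bound on the defect is
sharp, and determine what remains true for finite algebras. Throughout,
Mal'cev conditions are understood in the usual way, as conditions on
all varieties. We leave open the corresponding question for conditions
imposed only on pointed varieties.

\section{Mal'cev conditions and their linear parts}
\subsection{Theories and Mal'cev conditions}
In this section we fix our terminology and collect the facts that we
need about linear identities. A \emph{theory} will mean a finitary
monad $\mT$ on $\Set$, or equivalently a Lawvere theory or abstract
clone~\cite{Lawvere, Garner}. So $\mT A$ is the free algebra on $A$,
and $\mT m$ is the set of $m$-ary operations. Nullary operations and
empty algebras are allowed. By the Yoneda lemma, a family of functions
$A^m \to A$ which is natural in the $\mT$-algebra $A$ is induced by a
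unique element of $\mT m$. We call $\mT$ \emph{consistent} if it has
an algebra with at least two elements, and \emph{idempotent} if
$\mT 1$ is a singleton.

Each object $X$ of a category $\C$ with finite powers has a theory
$\End(X)$ with $\End(X)m = \C(X^m, X)$, and a \emph{$\mT$-algebra
  structure} on $X$ is a map of theories $\mT \to \End(X)$;
see~\cite[Section~6]{Garner}.

We write $\mS \le \mT$ if there is a map of theories $\mS \to \mT$. A
\emph{Mal'cev condition} is a sequence $\mR_1 \ge \mR_2 \ge \cdots$ of
finitely presented theories, and $\mT$ \emph{satisfies} it if
$\mR_i \le \mT$ for some $i$. Two conditions are \emph{equivalent} if
the same theories satisfy them. A condition is \emph{categorical} if,
whenever $\Alg(\mT) \simeq \Alg(\mT')$, it is satisfied by both or
neither of $\mT$ and $\mT'$. It is \emph{strong} if the sequence is
constant, and \emph{idempotent} if each $\mR_i$ is so.

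An identity is \emph{linear} if each side contains at most one
occurrence of an operation symbol, nullary symbols included. A theory
is \emph{linear}, or \emph{finite linear}, if it has a presentation,
or a finite presentation, by linear identities. A Mal'cev condition is
\emph{linear} if each $\mR_i$ is finite linear.

\subsection{The linear part of a theory}\label{sec:linearpart}
Given a theory $\mS$, let $L\mS$ be the linear theory with an $m$-ary
symbol $[t]$ for each $t \in \mS m$, subject to the identities
\[
  [\pi_i](x_1, \dots, x_m) = x_i \quad \text{and} \quad
  [(\mS\phi)(t)](x_1, \dots, x_m) = [t](x_{\phi 1}, \dots, x_{\phi l})
\]
for each projection $\pi_i \in \mS m$, each $t \in \mS l$ and each
$\phi \colon l \to m$. A map of theories $L\mS \to \mT$ is then the
same as a \emph{map of pointed endofunctors} $\mS \to \mT$, that is, a
natural transformation commuting with the units. In particular,
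$L\mS \le \mS$. Since $\mS A = \int^m \mS m \times A^m$, an
$L\mS$-algebra is a set $A$ with a function $\xi \colon \mS A \to A$
which is a retraction of the unit, and a homomorphism is a function
$h$ with $h \xi = \xi' \circ \mS h$.

The next result is well known; compare~\cite{Taylor2009, BOP}.

\begin{Prop}\label{prop:linear}
  Let $\mS$ be a theory.
  \begin{enumerate}[(a)]
  \item If $\Lambda$ is linear and $\Lambda \le \mS$, then
    $\Lambda \le L\mS$.
  \item If $\mR$ is finitely presented and $\mR \le L\mS$, then
    $\mR \le \Lambda \le \mS$ for some finite linear $\Lambda$.
  \item If $X$ is a retract of $Y$ in a category with finite powers,
    then there is a map of pointed endofunctors $\End(Y) \to \End(X)$.
    So any retract of the object underlying an $\mS$-algebra is an
    $L\mS$-algebra.
  \end{enumerate}
\end{Prop}
\begin{proof}
  For (a), a linear identity between operations $t$ of $\mS$ holds
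  also between the corresponding symbols $[t]$. For (b), $L\mS$ is the
  filtered colimit of the theories given by the finite parts of its
  presentation, and a map out of $\mR$ factors through one of these.
  For (c), given $s \colon X \to Y$ and $r \colon Y \to X$ with
  $rs = 1$, send $t \colon Y^m \to Y$ to $r \circ t \circ s^m$.
\end{proof}

\subsection{Linear conditions as exactness properties}\label{sec:exact}
Fix a linear presentation of a theory $\Lambda$, and write $m_f$ for
the arity of a symbol $f$. Let $A$ be an algebra for any theory $\mT$,
and let $m \cdot A$ be its $m$-fold coproduct, with injections
$\iota_1, \dots, \iota_m$. An element
$(a, (w_f)) \in A \times \prod_f m_f \cdot A$ assigns a value in
$m \cdot A$ to each side of a linear identity in $x_1, \dots, x_m$:
the value of $x_i$ is $\iota_i(a)$, and that of
$f(x_{\phi 1}, \dots, x_{\phi m_f})$ is $(\phi \cdot A)(w_f)$. Let
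$W_\Lambda(A)$ be the subalgebra on which the two sides of each
defining identity have equal values. It is a limit of copowers of $A$,
and a finite limit if the presentation is finite.

We can now give the theorem of Davey and Werner, in a form which goes
back to the approximate operations of~\cite{BournZJanelidze}; see
also~\cite{JJlinear}.

\begin{Prop}\label{prop:dw}
  For linear $\Lambda$, we have $\Lambda \le \mT$ if and only if the
  projection $W_\Lambda(A) \to A$ is a regular epimorphism for each
  $A \in \Alg(\mT)$. In particular, whether $\Lambda \le \mT$ depends
  only on the category $\Alg(\mT)$ up to equivalence.
\end{Prop}
\begin{proof}
  The regular epimorphisms of $\Alg(\mT)$ are the surjections. If
  $\Lambda \le \mT$, then $a \in A$ has a preimage given by
  $w_f = f(\iota_1 a, \dots, \iota_{m_f} a)$. Conversely, take
  $A = \mT 1$, so that $m \cdot A = \mT m$. A preimage of the
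  generator is a family of operations $w_f \in \mT m_f$ obeying the
  identities of $\Lambda$.
\end{proof}

\subsection{The defect of a theory}
We say that $\mR$ has \emph{defect at most $k$} if there are
$u_1, \dots, u_k \in \mR 1$ such that, in any $\mR$-algebra, each
common fixed point of the $u_l$'s forms a one-element subalgebra. The
theories of defect $0$ are the idempotent ones. A theory generated by
$k$ operations $f$ has defect at most $k$, as we see by using their
\emph{diagonals} $f(x, \dots, x)$. A Mal'cev condition has
\emph{bounded defect} if one $k$ serves for every $\mR_i$. Strong
conditions and idempotent conditions have this property; up to
equivalence, so do linear ones.

\begin{Prop}\label{prop:defect}
  For each finite linear $\Lambda$ there is a finite linear $\Lambda'$
  of defect at most $1$ with $\Lambda \le \Lambda' \le \Lambda$.
\end{Prop}
\begin{proof}
  Let $v_1, \dots, v_q \in \Lambda 1$ be the distinct diagonals of the
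  symbols of $\Lambda$, omitting the identity. Form $\Lambda'$ by
  adjoining a unary symbol $u$, together with the identity
  $f(x, \dots, x) = u(x)$ for each symbol $f$ whose diagonal is some
  $v_a$. Clearly $\Lambda \le \Lambda'$, and any fixed point of $u$
  forms a subalgebra.

  To interpret $\Lambda'$ in $\Lambda$, send $u$ to $v_1 \cdots v_q$,
  keep each symbol whose diagonal is the identity, and send a symbol
  $f$ with diagonal $v_a$ to
  \[
    v_1 \cdots v_{a-1}\, f(v_{a+1} \cdots v_q\, x_1,\, \dots,\,
    v_{a+1} \cdots v_q\, x_{m_f})\rlap{ .}
  \]
  The new identities then hold. The two sides of an old identity have
  the same diagonal. So either its symbols are all unchanged, or it
  has a symbol on each side and these are modified in the same way. In
  both cases it continues to hold.
\end{proof}

\section{The generic Morita equivalence}\label{sec:generic}
We now construct the equivalences against which Mal'cev conditions
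will be tested. They come from the elementary half of the Morita
theory of~\cite{Dukarm, McKenzie, ASS}, whose proof we recall.

\begin{Prop}\label{prop:morita}
  Let $X$ and $Y$ be objects of a category with finite products, each
  a retract of a finite power of the other. Then
  $\Alg(\End(X)) \simeq \Alg(\End(Y))$.
\end{Prop}
\begin{proof}
  Let $\cat D$ be the full subcategory on the objects
  $X^a \times Y^b$, and $\cat D_X$ that on the objects $X^a$. Each
  object of $\cat D$ is a retract of one of $\cat D_X$, so restriction
  $[\cat D, \Set] \to [\cat D_X, \Set]$ is an equivalence. A functor
  $M \colon \cat D \to \Set$ preserves finite products just when its
  restriction does, because each comparison map
  $M(Z \times Z') \to MZ \times MZ'$ is a retract of one in which $Z$
  and $Z'$ are powers of $X$. So $\Alg(\End(X))$ is equivalent to the
  category of finite-product-preserving functors $\cat D \to \Set$. By
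  symmetry, so is $\Alg(\End(Y))$.
\end{proof}

\subsection{Pairs}\label{sec:pairs}
Fix a theory $\mS$ and an integer $n \ge 1$. A \emph{pair} in a
category with finite products consists of an object $X$, an
$\mS$-algebra $Y$, and maps
\begin{equation}\label{eq:pair}
  X \xrightarrow{\ s\ } Y \xrightarrow{\ r\ } X
  \qquad \text{and} \qquad
  Y \xrightarrow{\ \sigma\ } X^n \xrightarrow{\ \delta\ } Y
\end{equation}
such that $rs = 1_X$ and $\delta\sigma = 1_Y$. No compatibility with
the operations of $\mS$ is required. We write
$\sigma_1, \dots, \sigma_n$ for the components of $\sigma$.

Pairs are the models of a two-sorted equational theory. Let $\cat C$
be the corresponding category with finite products, let $(X,Y)$ be the
generic pair in it, and define
\[
  \mS^{(n)} = \End(X)\rlap{ .}
\]
By construction and by Proposition~\ref{prop:morita}, we have
\begin{equation}\label{eq:generic}
  \mS \le \End(Y) \qquad \text{and} \qquad
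  \Alg(\mS^{(n)}) \simeq \Alg(\End(Y))\rlap{ .}
\end{equation}
In the language of~\cite{McKenzie}, $\mS^{(n)}$ is the modification of
$\End(Y)$ by the invertible idempotent term $sr$.

We write $B_X$ and $B_Y$ for the two sorts of a pair $B$ in $\Set$.
The set $B_X$ is an $\mS^{(n)}$-algebra, and homomorphisms of pairs
induce homomorphisms of $\mS^{(n)}$-algebras.

\begin{Rk}
  Although we do not need it, these examples are universal: if
  $\Alg(\mT) \simeq \Alg(\mT')$ and $\mS \le \mT'$, then
  $\mS^{(n)} \le \mT$ for some $n$. Indeed, let $X$ and $Y_0$ be the
  objects of $\Alg(\mT)^\op$ corresponding to $\mT 1$ and $\mT' 1$, so
  that $\End(X) \cong \mT$ and $\End(Y_0) \cong \mT'$. The retracts of
  finitely generated free algebras are the finitely presentable
  regular projectives, and so each of $X$ and $Y_0$ is a retract of a
  finite power of the other. Thus $X$ forms a pair with a suitable
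  power of $Y_0$.
\end{Rk}

\subsection{Fibres over spare elements}
Let $B$ be a pair in $\Set$. We call $o \in B_X$ \emph{spare} if
$(o, \dots, o)$ is not in the image of
$\sigma \colon B_Y \to (B_X)^n$. The operations $t$ of $\mS^{(n)}$
with $t(o, \dots, o) = o$ form a subtheory $\mS^{(n)}_o$. The point of
the definition is that a pair lying over $B$ may have a very small
fibre over $o$, since an element of sort $Y$ can always be stored in a
coordinate which lies over something else.

\begin{Prop}\label{prop:fibre}
  If $o$ is a spare element of a pair $B$, then
  $\mS^{(n)}_o \le L\mS$.
\end{Prop}
\begin{proof}
  Let $(A, \xi)$ be an $L\mS$-algebra. We regard $A$ as a subset of
  $\mS A$, and $\xi$ as an idempotent function on $\mS A$ with image
  $A$. For $b \in B_X$, let $e_b \colon \mS A \to \mS A$ be $\xi$ if
  $b = o$, and the identity otherwise. We define a pair $\hat A$ by
  \begin{equation}\label{eq:hat}
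    \hat A_Y = B_Y \times \mS A \qquad \text{and} \qquad
    \hat A_X = \{\, (b,w) \in B_X \times \mS A : e_b w = w \,\}\rlap{ ,}
  \end{equation}
  with the product $\mS$-algebra structure on $\hat A_Y$, and with
  \begin{align*}
    s(b,w) &= (sb,\, w)\text{ ,} &
    \sigma_i(c,w) &= (\sigma_i c,\, e_{\sigma_i c}\, w)\text{ ,} \\
    r(c,w) &= (rc,\, e_{rc}\, w)\text{ ,} &
    \delta\bigl((b_1,w_1), \dots, (b_n,w_n)\bigr)
      &= (\delta(b_1, \dots, b_n),\, w_j)\text{ .}
  \end{align*}
  In the last formula, $j$ is the least index with $b_j \ne o$, or $1$
  if there is none. The equation $rs = 1$ holds by the definition of
  $\hat A_X$. For $(c,w) \in \hat A_Y$ there is, since $o$ is spare, a
  least $j$ with $\sigma_j c \ne o$; and then
  $\delta\sigma(c,w) = (c, e_{\sigma_j c}\, w) = (c,w)$. So $\hat A$
  is a pair, and first projection is a homomorphism $\hat A \to B$.

  The fibre of $\hat A_X \to B_X$ over $o$ is $\{o\} \times A$. It is
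  closed under the operations of $\mS^{(n)}_o$, so that $A$ becomes an
  $\mS^{(n)}_o$-algebra. If $h \colon A \to A'$ is a map of
  $L\mS$-algebras, then $\mS h$ commutes with each $e_b$. Since the
  index $j$ above depends only on $b_1, \dots, b_n$, the function
  $1 \times \mS h$ is a homomorphism $\hat A \to \hat A'$, and it
  restricts to $h$ over $o$. Thus each operation of $\mS^{(n)}_o$ acts
  naturally on $L\mS$-algebras, and so determines an operation of
  $L\mS$. This assignment preserves projections and composition, as
  required.
\end{proof}

\section{Common fixed points}\label{sec:fixed}
To apply Proposition~\ref{prop:fibre} to a map $\mR \to \mS^{(n)}$, we
need a spare element which is fixed by the operations of $\mR$. In
this section we show that fewer than $n$ fixed-point equations can
always be imposed on a spare element.

Throughout the section, $\mS$ is consistent. So we may identify a
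non-empty set $G$ with a subset of $\mS G$, and $\mS G$ with a
subalgebra of $\mS G'$ whenever $G \subseteq G'$. Moreover, $g \in G$
lies in the subalgebra generated by $J \subseteq G$ only if $g \in J$:
otherwise $\mS$ would satisfy an identity $x = t(\vec y)$ with $x$ not
among the $\vec y$.

\subsection{The free pair on one element}
Let $X_0 = \{o\}$, and define sets $G_m$, $Y_m$ and $X_{m+1}$ in turn
by
\begin{align*}
  G_m &= \{\, s[x] : x \in X_m \,\} \cup
    \{\, \delta[\vec x] : \vec x \in (X_m)^n \text{ not of the form }
    (\sigma_1[y], \dots, \sigma_n[y]) \,\}\text{ ,}\\
  Y_m &= \mS G_m\text{ ,}\\
  X_{m+1} &= \{o\} \cup \{\, \sigma_i[y] : y \in Y_m,\ 1 \le i \le n \,\} \\
    &\qquad\quad \cup \{\, r[y] : y \in Y_m \text{ not of the form } s[x] \,\}\text{ .}
\end{align*}
The bracketed expressions are formal symbols, distinct from each other
and from $o$. All three sequences are increasing. We put
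$F_X = \bigcup X_m$ and $F_Y = \bigcup Y_m$, so that $F_Y$ is the free
$\mS$-algebra on $\bigcup G_m$. Each of $s, r, \sigma_i, \delta$ acts
by forming the corresponding symbol, except that
\[
  r(s[x]) = x \qquad \text{and} \qquad
  \delta(\sigma_1[y], \dots, \sigma_n[y]) = y\rlap{ .}
\]
This makes $F$ a pair, and it is free on $o$. For if $M$ is any pair,
a choice of image for $o$ extends uniquely along
$X_0, G_0, Y_0, X_1, \dots$, by evaluating symbols in $M$ and using
the freeness of $\mS G_m$; and the two exceptional clauses are
respected because $rs = 1$ and $\delta\sigma = 1$ in $M$.

By the same recursion, we give each element $v$ of $F$ a \emph{size}
$|v| \in \mathbb N$. We set $|o| = 0$, and
$|f[\vec v]| = 1 + \sum_i |v_i|$ for a symbol $f[\vec v]$. For
$y \in Y_m$, we let $|y|$ be the least value of $\sum_{g \in J} |g|$
over the finite $J \subseteq G_m$ which generate a subalgebra
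containing $y$. On $G_m$ this agrees with the size already given, by
consistency. It does not change when $m$ increases: any generator
outside $G_m$ in an expression for $y$ can be replaced by $s[o]$,
whose size $1$ is the least possible for a generator. It is immediate
that
\begin{equation}\label{eq:size}
  |t(\vec y)| \le \textstyle\sum_i |y_i| \qquad \text{and} \qquad
  |f(\vec v)| \le 1 + \sum_i |v_i|
\end{equation}
for each operation $t$ of $\mS$ and each $f$ among
$s, r, \sigma_1, \dots, \sigma_n, \delta$.

\subsection{Collapsing fewer than $n$ elements}
Let $K \subseteq F_X \setminus \{o\}$ have fewer than $n$ elements.
Let $\kappa_K \colon F_X \to F_X \setminus K$ send $K$ to $o$ and fix
everything else. We define a pair $F^K$ with sorts $F_X \setminus K$
and $F_Y$, with the same $\mS$-algebra structure as before, and with
\[
  s^K = s\text{ ,} \qquad r^K = \kappa_K\, r\text{ ,} \qquad
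  \sigma_i^K = \kappa_K\, \sigma_i\text{ .}
\]
Before defining $\delta^K$, we observe that the $n$ elements
$\sigma_i[y]$ cannot all lie in $K$. So
\begin{equation}\label{eq:survivor}
  \text{for each $y \in F_Y$, there is some $j$ with }
  \sigma_j^K(y) = \sigma_j[y] \ne o\rlap{ .}
\end{equation}
For this $j$, the equation $\sigma^K_j(y') = \sigma^K_j(y)$ forces
$y' = y$. Thus $\sigma^K$ is injective, and we may define
$\delta^K(\vec x)$ to be $y$ if $\vec x = \sigma^K(y)$, and to be
$\delta(\vec x)$ if there is no such $y$. Now $F^K$ is a pair, and
$o$ is spare in it by~\eqref{eq:survivor}.

Let $h_K \colon F \to F^K$ be the unique homomorphism fixing $o$. We
say that a homomorphism $g$ out of $F$ \emph{collapses} a subset of
$F_X$ if it sends that subset into $\{g(o)\}$. The difficulty is that
$h_K$ need not collapse $K$: it may alter the argument of a symbol in
$K$, and so move that symbol out of $K$. We overcome this with the
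following properties of $h_K$.

\begin{Prop}\label{prop:collapse}
  Let $K \subseteq F_X \setminus \{o\}$ have fewer than $n$ elements,
  and let $v$ be an element of $F$ of either sort.
  \begin{enumerate}[(a)]
  \item If $g \colon F \to M$ collapses $K$, then $g(h_K v) = g(v)$.
  \item Either $h_K v = v$ or $|h_K v| < |v|$.
  \item If $z \in K$ and $|v| < |z|$, then
    $h_K v = h_{K \setminus \{z\}} v$.
  \end{enumerate}
\end{Prop}
\begin{proof}
  For (a), we claim that the restriction of $g$ to the underlying sets
  of $F^K$ is a homomorphism $F^K \to M$. Since $g\kappa_K = g$, the
  only case to check is that of $\delta^K$ at a tuple $\sigma^K(y)$;
  and here
  \[
    g(\delta^K \sigma^K y) = gy = \delta(\sigma g y)
    = \delta(g\sigma_1^K y, \dots, g\sigma_n^K y)\rlap{ .}
  \]
  So $g h_K$ and $g$ are homomorphisms $F \to M$ agreeing at $o$, and
  are therefore equal.

  We prove (b) by induction along $X_0, G_0, Y_0, X_1, \dots$, the
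  case $v = o$ being trivial. Suppose that $v$ is a symbol
  $f[\vec v]$, and put $w_i = h_K v_i$, so that $h_K v = f^K(\vec w)$.
  If $f^K(\vec w) = f(\vec w)$, then either $\vec w = \vec v$ and
  $h_K v = v$, or else $|h_K v| \le 1 + \sum |w_i| < |v|$
  by~\eqref{eq:size} and induction. If $f^K(\vec w) \ne f(\vec w)$,
  there are two possibilities. One is that $h_K v = o$, which has size
  $0 < |v|$. The other is that $f = \delta$ and
  $\vec w = \sigma^K(y)$, where $y = h_K v$. Then some $w_j$ is
  $\sigma_j[y]$ by~\eqref{eq:survivor}, and
  $|y| < |w_j| \le |v_j| < |v|$. Finally, a general $v \in Y_m$ may be
  written as $t(g_1, \dots, g_p)$ with $g_i \in G_m$ and
  $|v| = \sum |g_i|$. Then $h_K v = t(h_K g_1, \dots, h_K g_p)$, and
  the claim follows from~\eqref{eq:size} and induction.

  For (c), put $K' = K \setminus \{z\}$ and use the same induction. If
  $v = f[\vec v]$, then $h_K$ and $h_{K'}$ send $\vec v$ to the same
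  tuple $\vec w$, and $1 + \sum |w_i| \le |v| < |z|$ by~(b). We must
  show that $f^K(\vec w) = f^{K'}(\vec w)$. This is clear for $f = s$.
  If $f$ is $r$ or $\sigma_i$, then $f(\vec w) \ne z$
  by~\eqref{eq:size}, so that $\kappa_K$ and $\kappa_{K'}$ agree on
  it. Let $f = \delta$, and suppose that $\vec w$ is $\sigma^K(y)$ or
  $\sigma^{K'}(y)$ for some $y$. By~\eqref{eq:survivor}, some $w_j$ is
  $\sigma_j[y]$, and so every $\sigma_i[y]$ has size $|w_j| < |z|$.
  Hence $\sigma^K(y) = \sigma^{K'}(y)$, and both sides equal $y$. If
  there is no such $y$, both sides equal $\delta(\vec w)$. Finally, if
  $v = t(g_1, \dots, g_p)$ as above, then $|g_i| \le |v| < |z|$ for
  each $i$, and induction applies.
\end{proof}

The remaining step is to choose $K$ as small as possible, in the
manner of Nielsen reduction in a free group.

\begin{Prop}\label{prop:fixed}
  Let $\mS$ be consistent, and let $u_1, \dots, u_k \in \mS^{(n)}1$
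  with $k < n$. There is a pair in $\Set$ having a spare element which
  is fixed by $u_1, \dots, u_k$.
\end{Prop}
\begin{proof}
  Let $U = \{u_1(o), \dots, u_k(o)\} \subseteq F_X$. Call
  $K \subseteq F_X \setminus \{o\}$ \emph{adequate} if it has at most
  $k$ elements, and every homomorphism out of $F$ which collapses $K$
  also collapses $U$. The set $U \setminus \{o\}$ is adequate, so we
  may choose an adequate $K$ for which $\sum_{z \in K} |z|$ is least.
  We will show that $h_K$ collapses $K$.

  Let $z \in K$, and put $K' = K \setminus \{z\}$ and $z' = h_{K'} z$.
  By Proposition~\ref{prop:collapse}(a), a homomorphism which
  collapses $K'$ takes the same value at $z$ and $z'$. So
  $(K' \cup \{z'\}) \setminus \{o\}$ is adequate. The minimality of
  $K$ rules out $|z'| < |z|$, and hence $z' = z$ by~(b). Now write
  $z = f[y]$, where $f$ is $r$ or some $\sigma_i$. As $|y| < |z|$, we
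  have $h_K y = h_{K'} y$ by~(c). Since
  $\kappa_K = \kappa_K \kappa_{K'}$, it follows that
  \[
    h_K z = \kappa_K f(h_K y) = \kappa_K \kappa_{K'} f(h_{K'} y)
    = \kappa_K(z') = \kappa_K(z) = o\rlap{ .}
  \]
  Thus $h_K$ collapses $K$, and so also $U$. As $h_K$ is a
  homomorphism, this says that $u_l(o) = o$ in $F^K$ for each $l$; and
  we have seen that $o$ is spare in $F^K$.
\end{proof}

\section{The equivalence of invariance and linearity}
\subsection{Linear interpolation}
We can now describe those consequences of a theory $\mS$ which persist
under all equivalences of categories. Neither theory in the following
result need be finitely presented.

\begin{Thm}\label{thm:interpolation}
  Let $\mR$ and $\mS$ be theories, with $\mR$ of defect less than $n$.
  The following are equivalent:
  \begin{enumerate}[(i)]
  \item $\mR \le \mT$ whenever $\Alg(\mT) \simeq \Alg(\mT')$ for some
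    $\mT' \ge \mS$;
  \item $\mR \le \mS^{(n)}$;
  \item $\mR \le L\mS$.
  \end{enumerate}
\end{Thm}
\begin{proof}
  (i) implies (ii) by~\eqref{eq:generic}. To see that (iii) implies
  (i), note that $L\mS \le \mS \le \mT'$, so that $L\mS \le \mT$ by
  Proposition~\ref{prop:dw}.

  Assume (ii), and fix $\phi \colon \mR \to \mS^{(n)}$. Suppose first
  that $\mS$ is consistent, and let $u_1, \dots, u_k \in \mR 1$, with
  $k < n$, witness the bound on the defect.
  Proposition~\ref{prop:fixed} gives a pair $B$ with a spare element
  $o$ fixed by each $\phi(u_l)$. On viewing $B_X$ as an $\mR$-algebra
  via $\phi$, we see that $\{o\}$ is a subalgebra. So $\phi$ factors
  through $\mS^{(n)}_o$, and $\mR \le L\mS$ by
  Proposition~\ref{prop:fibre}.

  Suppose now that $\mS$ is inconsistent. For any $L\mS$-algebra $A$,
  the set $\mS A$ has at most one element, so that $\xi$ is a natural
  bijection $\mS A \to A$; whence $\mS \le L\mS$. We also have
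  $\mS^{(n)} \le \mS$, since any $\mS$-algebra $Y$ forms a pair with
  $X = Y$, on taking $r = s = 1$, $\sigma$ the diagonal and $\delta$ a
  projection. So again $\mR \le L\mS$.
\end{proof}

\subsection{Categorical Mal'cev conditions}
Applying this with both $\mR$ and $\mS$ taken from a single Mal'cev
condition gives our main result.

\begin{Thm}\label{thm:general}
  A Mal'cev condition is equivalent to a linear one if and only if it
  is categorical and is equivalent to one of bounded defect. In
  particular, a strong or idempotent Mal'cev condition is categorical
  if and only if it is equivalent to a linear one.
\end{Thm}
\begin{proof}
  A linear condition is categorical by Proposition~\ref{prop:dw}, and
  is equivalent to one of bounded defect by
  Proposition~\ref{prop:defect}. Conversely, let
  $\mR_1 \ge \mR_2 \ge \cdots$ be categorical, with each $\mR_i$ of
  defect less than $n$. By~\eqref{eq:generic}, each $\mR_i^{(n)}$
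  satisfies the condition. So $\mR_j \le \mR_i^{(n)}$ for some $j$,
  which we may take to exceed $i$. Now $\mR_j \le L\mR_i$ by
  Theorem~\ref{thm:interpolation}, and
  Proposition~\ref{prop:linear}(b) gives a finite linear $\Lambda$
  with $\mR_j \le \Lambda \le \mR_i$. Iterating from $i = 1$, we
  obtain
  \[
    \mR_1 \ge \Lambda_1 \ge \mR_{j_1} \ge \Lambda_2 \ge \mR_{j_2} \ge \cdots
  \]
  with $j_1 < j_2 < \cdots$; and the linear condition
  $\Lambda_1 \ge \Lambda_2 \ge \cdots$ is equivalent to the given one.
\end{proof}

For strong conditions we can say more. The next result answers the
question of~\cite[Section~6.4]{JJstability} in this case. A strong
condition which is expressible by any property of categories
whatsoever is expressible by an exactness property of the shape given
in Section~\ref{sec:exact}; and one which is not fails to be invariant
under a single, explicit equivalence.

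\begin{Thm}\label{thm:strong}
  Let $\mR$ be a theory with a finite presentation on $k$ operation
  symbols. The following are equivalent:
  \begin{enumerate}[(i)]
  \item The strong Mal'cev condition $\mR$ is categorical;
  \item $\mR \le \mR^{(k+1)}$;
  \item $\mR \le \Lambda \le \mR$ for some finite linear $\Lambda$;
  \item For some finite linear $\Lambda$, the theories $\mT$
    satisfying $\mR$ are those for which $W_\Lambda(A) \to A$ is a
    regular epimorphism for all $A \in \Alg(\mT)$;
  \item If $\mR \le \mS$ and there is a map of pointed endofunctors
    $\mS \to \mT$, then $\mR \le \mT$;
  \item In any category with finite powers, the objects admitting an
    $\mR$-algebra structure are closed under retracts.
  \end{enumerate}
\end{Thm}
\begin{proof}
  (i) implies (ii) by~\eqref{eq:generic}. Since $\mR$ has defect at
  most $k$, (ii) implies (iii) by Theorem~\ref{thm:interpolation} and
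  Proposition~\ref{prop:linear}(b). Proposition~\ref{prop:dw} shows
  that (iii) implies (iv), and (iv) clearly implies (i). Given (iii)
  and the data in (v), we have
  $\mR \le \Lambda \le L\mS \le \mT$ by
  Proposition~\ref{prop:linear}(a); so (iii) implies (v).
  Proposition~\ref{prop:linear}(c) shows that (v) implies (vi).
  Finally, applying (vi) to the generic pair gives (ii).
\end{proof}

\section{Non-linear conditions}
\subsection{Conditions which are not categorical}\label{sec:examples}
By Theorem~\ref{thm:general} and Proposition~\ref{prop:linear}(a), a
condition of bounded defect which is satisfied by $\mS$ but not by
$L\mS$ cannot be categorical. Two three-element algebras deal with
many of the familiar cases.

First, let $\mV$ be the theory of vector spaces over $\mathbb F_2$.
The set $A = \{00, 10, 11\}$ is a retract of $\mathbb F_2^2$, by the
map sending $01$ to $00$, and so is an $L\mV$-algebra. The retraction
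does not alter first coordinates, so first projection
$A \to \mathbb F_2$ is a homomorphism. Thus $A$ has a congruence with
classes
\begin{equation}\label{eq:classes}
  \{00\} \qquad \text{and} \qquad \{10, 11\}\rlap{ ,}
\end{equation}
the first of which is a subalgebra. The classes of a congruence on a
quasigroup all have the same size. It follows that the existence of
quasigroup, loop, group or abelian group operations is not
categorical. For groups this is the theorem of~\cite{Stewart}.

Secondly, let $\mS$ be the theory of all idempotent operations on
$\{0,1\}$, and let $A' = \mathbb Z/3$. If $t \in \mS A'$ depends only
on the variables $x_i$ and $x_{i+1}$, let
$\xi(t) = i + \varepsilon$, where $\varepsilon$ is the value of $t$ at
$x_i = 0$, $x_{i+1} = 1$. These prescriptions overlap only at the
projections, where they give $\xi(x_i) = i$. Extend $\xi$ arbitrarily
to $\mS A'$. In the resulting $L\mS$-algebra, each $\{i, i+1\}$ is a
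subalgebra isomorphic to $\{0,1\}$ via
$i + \varepsilon \mapsto \varepsilon$. A commutative binary operation
of $L\mS$ therefore satisfies $i \cdot (i+1) = i + \varepsilon$ for a
fixed $\varepsilon \in \{0,1\}$, and in either case
$(0 \cdot 1) \cdot 2 = 2 \ne 0 = 0 \cdot (1 \cdot 2)$. So the
existence of semilattice, lattice or distributive lattice operations
is not categorical.

\subsection{Conditions of unbounded defect}
For $n \ge 1$, let $\mP_n$ be the theory with constants
$c_1, \dots, c_n$, binary operations $d_1, \dots, d_n$ and an
$(n+1)$-ary operation $\theta$, subject to
\[
  d_i(x,x) = c_i \qquad \text{and} \qquad
  \theta(d_1(x,y), \dots, d_n(x,y), y) = x\rlap{ .}
\]
By~\cite{BournGJanelidze}, a theory satisfies the Mal'cev condition
$\mP_1 \ge \mP_2 \ge \cdots$ just when it has a constant and its
category of algebras is protomodular. This condition is therefore
categorical. It shows both that bounded defect cannot be omitted from
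Theorem~\ref{thm:general}, and that the bound in
Theorem~\ref{thm:interpolation} is sharp for every $n$.

\begin{Prop}
  The theory $\mP_n$ has defect at most $n$ and satisfies
  $\mP_n \le \mV^{(n)}$, but not $\mP_n \le L\mV$. The condition
  $\mP_1 \ge \mP_2 \ge \cdots$ is not equivalent to a linear one.
\end{Prop}
\begin{proof}
  An element equal to every $c_i$ is fixed by the diagonal of each
  $d_i$, and hence by that of $\theta$; this bounds the defect. We
  interpret $\mP_n$ in $\mV^{(n)}$ by
  \[
    c_i = \sigma_i(0)\text{ ,} \qquad
    d_i(x,y) = \sigma_i(sx + sy)\text{ ,} \qquad
    \theta(\vec z, y) = r(\delta(\vec z) + sy)\text{ .}
  \]
  Suppose that $\mP_n \le L\mV$, and consider the algebra $A$ of
  Section~\ref{sec:examples}. Each $c_i$ lies in the subalgebra
  $\{00\}$. By~\eqref{eq:classes}, $d_i(11,10)$ is congruent to
  $d_i(10,10) = 00$, and so equal to it. This gives
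  $11 = \theta(00, \dots, 00, 10) = 10$, which is absurd. Since
  $\mP_1 \le \mV$, the last claim follows from
  Proposition~\ref{prop:linear}(a).
\end{proof}

\section{Finite algebras}
The pairs used in Section~\ref{sec:fixed} are infinite, and one may
ask what happens if invariance is assumed only for varieties generated
by a finite algebra. Their theories are the \emph{clones on finite
  sets}, that is, the subtheories of $\End(A)$ for finite non-empty
sets $A$. We call a Mal'cev condition \emph{categorical for finite
  algebras} if it does not distinguish between two such clones with
equivalent categories of algebras. We say that it is \emph{determined
  by linear identities for finite algebras} if it passes from $\mS$ to
$\mT$ whenever these are clones on finite sets admitting a map of
pointed endofunctors $\mS \to \mT$. The second property implies the
first, by Proposition~\ref{prop:dw} applied to $L\mS$.

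\subsection{Idempotent conditions}
For idempotent conditions no fixed points need to be found, and the
construction of Proposition~\ref{prop:fibre} stays within finite sets.

\begin{Thm}
  An idempotent Mal'cev condition which is categorical for finite
  algebras is determined by linear identities for finite algebras.
\end{Thm}
\begin{proof}
  Let $\mS \subseteq \End(D)$ and $\mT \subseteq \End(A)$ be clones on
  finite sets, where $\mS$ satisfies the condition
  $\mR_1 \ge \mR_2 \ge \cdots$, and fix a map $L\mS \to \mT$. If $D$
  is a singleton, then $\mS \le L\mS \le \mT$ as in the proof of
  Theorem~\ref{thm:interpolation}. Otherwise choose distinct
  $o, o' \in D$. Take $n = 2$, and let $B$ be the pair with
  $B_X = B_Y = D$, with $r = s = 1$, with $\sigma(d) = (d, o')$, and
  with $\delta$ the first projection. Then $o$ is spare. Since $\mS A$
  is finite, so are both sorts of the pair $\hat A$
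  of~\eqref{eq:hat}.

  Let $\cat C'$ be obtained from the category $\cat C$ of
  Section~\ref{sec:pairs} by identifying parallel maps which induce
  the same function in $\hat A$. It has finite products, and the
  theories $\End(X)$ and $\End(Y)$ computed in $\cat C'$ are clones on
  $\hat A_X$ and $\hat A_Y$. They have equivalent categories of
  algebras by Proposition~\ref{prop:morita}, and $\mS \le \End(Y)$. So
  some $\mR_i$ acts on $\hat A_X$ by operations induced from
  $\mS^{(2)}$. These operations are idempotent, and $\hat A_X \to B_X$
  is a surjective homomorphism, so they are induced from
  $\mS^{(2)}_o$. By the proof of Proposition~\ref{prop:fibre}, they
  restrict on the fibre $\{o\} \times A$ to operations of the
  $L\mS$-algebra $A$. These belong to $\mT$, and so $\mR_i \le \mT$.
\end{proof}

\subsection{Strong conditions}
The corresponding statement for strong conditions is false. Let $\mR$
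be the theory with operations $p$, $u$ and $t$, subject to
\begin{gather*}
  p(x,y,y) = p(x,y,x) = p(y,y,x) = x\text{ ,}\\
  t(x,x,y,z) = y \qquad \text{and} \qquad t(x,u(x),y,z) = z\text{ .}
\end{gather*}
The first line says that $p$ is a \emph{Pixley operation}. In its
presence, congruences permute and congruence lattices are
distributive~\cite{Pixley}.

\begin{Prop}
  The strong condition $\mR$ is categorical for finite algebras, but
  is not determined by linear identities for finite algebras.
\end{Prop}
\begin{proof}
  We claim that a theory $\mT$ with $\mT 1$ finite satisfies $\mR$
  just when it has a Pixley operation and every $\mT$-algebra with a
  one-element subalgebra is a singleton. The first of these properties
  is linear, and the second says that every map out of the terminal
  algebra is invertible. So the claim gives the first assertion.

  Necessity is clear, since $u(x) = x$ forces $y = z$. For
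  sufficiency, let $\rho_1, \dots, \rho_q$ be the maximal proper
  congruences on $\mT 1$. By distributivity, the join of $\rho_i$ with
  $\bigcap_{j < i} \rho_j$ is total; so by permutability, the map
  $\mT 1 \to \prod_i \mT 1/\rho_i$ is surjective. We may therefore
  choose $u \in \mT 1$ which is not congruent to the generator $x$
  modulo any $\rho_i$. Then $(x,u)$ generates the total congruence on
  $\mT 1$. Let $\rho$ be the congruence on $\mT\{x,y,z\}$ generated by
  $(x, u(x))$. The image of $x$ forms a subalgebra of the quotient by
  $\rho$, and so $(y,z) \in \rho$. Since $p$
  satisfies~\eqref{eq:malcev}, every reflexive compatible relation is
  a congruence. Hence $\rho$ is generated as a subalgebra by $(x,x)$,
  $(x,u(x))$, $(y,y)$ and $(z,z)$. Expressing $(y,z)$ in terms of
  these generators gives $t$.

  For the second assertion, let $\mS$ be the clone of all operations
  on $\mathbb F_2$, and $\mT$ the clone of those which preserve $0$.
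  Then $\mS$ satisfies $\mR$, with $u(x) = x + 1$, while $\mT$ does
  not, since $\{0\}$ is a subalgebra. But
  $f \mapsto f + f(0, \dots, 0)$ is a map of pointed endofunctors
  $\mS \to \mT$.
\end{proof}

\end{document}
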